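# Axisymmetric dynamo action without swirl around a Kerr black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Maxwell's equations with the relativistic Ohm law outside a Kerr black hole. For every non-zero spin we construct smooth stationary axisymmetric flows, with zero angular momentum and arbitrarily small speed, that amplify an axisymmetric field exponentially. Frame dragging alone therefore defeats Cowling's anti-dynamo theorem. We also compute the growth rate at large conductivity.

**Résumé.** Pour tout trou noir de Kerr en rotation, nous construisons des écoulements axisymétriques sans moment cinétique qui amplifient exponentiellement un champ électromagnétique axisymétrique. Le taux de croissance est calculé à grande conductivité.

## 1. Introduction

In a conducting fluid with four-velocity $u$, the electromagnetic field $F$ satisfies

$$
\mathrm{(MO)}\qquad dF=0,\qquad \nabla_\nu F^{\mu\nu}=J^\mu,\qquad J^\mu=\sigma F^{\mu\nu}u_\nu+q\,u^\mu .
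$$

The constant $\sigma>0$ is the conductivity, and the unknown $q$ is the charge density in the rest frame of the fluid. The flow is prescribed. It is called a *dynamo* if (MO) has an exponentially growing solution of finite energy.

In the Newtonian theory, Cowling [3] showed that an axisymmetric flow cannot maintain an axisymmetric field. Kaiser and Tilgner [7] proved exponential decay even for compressible flows and variable scalar conductivity.

The exterior of a Kerr black hole of mass $M$ and spin $a$, $|a|\le M$, has the metric

$$
g=-N^2dt^2+\varpi^2(d\phi-\omega\,dt)^2+\rho^2(dx_1^2+dx_2^2).
$$

In Boyer–Lindquist coordinates, put $\Delta=r^2-2Mr+a^2$ and $\Xi=(r^2+a^2)^2-a^2\Delta\sin^2\vartheta$. Then $dx_1=dr/\sqrt\Delta$, $x_2=\vartheta$, and

$$
\rho^2=r^2+a^2\cos^2\vartheta,\qquad N^2=\frac{\rho^2\Delta}{\Xi},\qquad \varpi^2=\frac{\Xi\sin^2\vartheta}{\rho^2},\qquad \omega=\frac{2Mar}{\Xi}.
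$$

The point $x$ ranges over the meridional domain $\mathcal E=\{r>r_+,\ 0<\vartheta<\pi\}$, where $r_+$ is the radius of the horizon.

Khanna and Camenzind [10] observed that the frame-dragging rate $\omega$ couples the poloidal and toroidal fields in both directions, so that Cowling's argument no longer applies. They proposed that this coupling drives a self-excited *gravitomagnetic dynamo*. Simulations of accretion flows did not confirm growth (Brandenburg [2]; see also the review [9]). Núñez [12] obtained growing modes in this model when the angular velocity of the plasma has steep gradients. Tomimatsu [15] then found that relativistic rotation of the plasma can excite a dynamo through charge separation, without any frame dragging. To our knowledge, it has remained open whether frame dragging by itself can produce a growing solution of (MO).

To isolate this effect we use flows with zero angular momentum. Let $\Sigma\Subset\mathcal E$ be a smooth simply connected domain. The fluid fills the solid torus obtained by rotating $\Sigma$.

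**Definition 1.1.** Let $\Phi$ be an orientation-preserving diffeomorphism from the disc $\{|X|^2\le 2\}$ onto $\overline\Sigma$. It defines on $\overline\Sigma$ the coordinates $I=|X|^2/2$ and $\theta=\arg X$. A *flow without swirl* is a four-velocity

$$
u=\kappa(\partial_t+\omega\,\partial_\phi+v),\qquad v=\Omega(I)\,\partial_\theta,\qquad \kappa=(N^2-\rho^2|v|^2)^{-1/2},
$$

where $\Omega\in C^\infty([0,1])$ and the speed $\rho|v|/N$ is less than $1$. Its density is $n=m/(\varpi N\rho^2\kappa)$, where $m\,dx=dI\,d\theta$.

Such a flow is smooth, stationary and axisymmetric. It satisfies $u_\phi=0$ and conserves mass: $\nabla_\mu(nu^\mu)=0$.

Let $\Psi$ be the poloidal flux and $b$ the toroidal flux per unit mass. For large $\sigma$, the main terms of (MO) are

$$
\begin{aligned}
(\partial_t+v\cdot\nabla)\Psi-\sigma^{-1}\eta\nabla^2\Psi&\approx\sigma^{-1}\alpha\, b,\\
(\partial_t+v\cdot\nabla)b-\sigma^{-1}\eta\nabla^2 b&\approx m^{-1}\nabla^\perp\omega\cdot\nabla\Psi,
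\end{aligned}
$$

where

$$
\eta=\frac1{\kappa\rho^2},\qquad \alpha=\frac{n\varpi^3}{N}\,v\cdot\nabla^\perp\omega .
$$

The two source terms together allow growth at a rate of order $\sigma^{-1/2}$. Near a streamline $I=I_0$ where $\Omega$ is maximal, shear and diffusion cause damping of the same order. Write $\langle\cdot\rangle$ for the mean in $\theta$. The outcome depends on the numbers

$$
A=\langle\alpha\rangle(I_0),\qquad S=\langle\omega\rangle'(I_0),\qquad D=\langle\eta|\nabla I|^2\rangle(I_0),\qquad c=-\tfrac12\Omega''(I_0).
$$

With $0<I_0<1$ and $\Omega_0=\Omega(I_0)>0$, our assumption is

$$
\mathrm{(H)}\qquad \tfrac12\Omega_0<\Omega(I)<\Omega_0\ \text{ for } I\ne I_0,\qquad c>0,\qquad |AS|>cD .
$$

**Theorem 1.1.** *Let $0<|a|\le M$, and let $\Sigma$ be as above.*

*(i) There are flows without swirl in $\Sigma$, of arbitrarily small speed, that satisfy* (H).

*(ii) Fix a flow satisfying* (H), *and let the wall of the torus be perfectly conducting. For every sufficiently large $\sigma$,* (MO) *has a non-zero axisymmetric solution of finite energy, proportional to $e^{\lambda t}$, with*

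$$
\lambda=-i\Omega_0+\sigma^{-1/2}\big(\sqrt{iAS}-\sqrt{-icD}+o(1)\big)\qquad(\sigma\to\infty).
$$

*The square roots have positive real part, so that*

$$
\operatorname{Re}\lambda=\frac{\sqrt{|AS|}-\sqrt{cD}+o(1)}{\sqrt{2\sigma}}>0 .
$$

*Both the poloidal and the toroidal magnetic fields are non-zero. Moreover $\|F^{\mu\nu}u_\nu\|_{L^2}\le C\sigma^{-1/4}\|F\|_{L^2}$.*

**Remark 1.1.** We keep the displacement and convection currents. The last inequality shows that the mode is nevertheless magnetohydrodynamic: the electric field seen by the fluid is small. If $a=0$, the equations for $\Psi$ and $b$ decouple, and Proposition 3.1 shows that no mode of this kind exists.

**Remark 1.2.** The vacuum Einstein equations give $\operatorname{div}(N^{-1}\varpi^3\nabla\omega)=0$. Hence $A=0$ if $n$ is constant on the streamline $I=I_0$, and our flows are necessarily compressible. By [7], compressibility does not help in the Newtonian theory.

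**Remark 1.3.** Concentration on a stream surface, with diffusion closing the feedback loop, is the mechanism of the smooth Ponomarenko dynamo. It was found by Gilbert [5] and by Ruzmaikin, Sokoloff and Shukurov [13], extended to general stream surfaces in [6], and justified for helical flows in [11]. Those fields are not axisymmetric. Here $\nabla\omega$ supplies the coupling that is absent in flat space.

The perfectly conducting wall can be removed. The next result places an isolated conductor in vacuum, so that the field can escape to infinity and fall into the hole.

**Theorem 1.2.** *Fix a flow, a large $\sigma$ and $\lambda$ as in Theorem 1.1(ii). Let the wall be a thin sheet with zero angular momentum, no poloidal motion and finite conductance $\Gamma$, and let the rest of the exterior be vacuum. For every sufficiently large $\Gamma$ there is a non-zero axisymmetric solution of finite energy on the whole exterior, proportional to $e^{\lambda_\Gamma t}$, with $\operatorname{Re}\lambda_\Gamma>0$. Moreover $\lambda_\Gamma\to\lambda$ as $\Gamma\to\infty$.*

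Like Cowling's theorem, these results are kinematic. We make no claim about the forces that sustain the flow, or about the particular accretion flows of [2, 10].

## 2. Notation and preliminaries

The operators $\nabla$, $\operatorname{div}$, $\operatorname{curl}$ and the length $|\cdot|$ are Euclidean in $x$. We write

$$
w^\perp=(-w_2,w_1),\qquad \{f,g\}=\nabla^\perp f\cdot\nabla g,\qquad p=\frac{\varpi}{N},\qquad h=\frac{\varpi N}{\rho^2}.
$$

We use the scalar product $(f,g)=\int_\Sigma f\bar g\,m\,dx$ and its norm $\|\cdot\|$. The operator $v\cdot\nabla$ is skew-adjoint for it. The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of $\sigma$. Solutions are complex; real ones are obtained by taking real parts.

Put $\xi=d\phi-\omega\,dt$. We look for fields

$$
F=d\Psi\wedge\xi+B\,dx_1\wedge dx_2+(E\cdot dx)\wedge dt,
$$

where $\Psi,B,E$ are functions of $x$ multiplied by $e^{\lambda t}$. Up to a constant factor, their energy is

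$$
\int \big(p^{-1}|\nabla\Psi|^2+h^{-1}|\partial_t\Psi|^2+h|B|^2+p|E|^2\big)\,dx .
$$

On a perfectly conducting wall the pull-back of $F$ vanishes. This means that $\Psi$ and the tangential component $E_{\rm tan}$ vanish on $\partial\Sigma$.

**Proposition 2.1.** *Let $E'=E-Bv^\perp$. The field $F$ solves* (MO) *if and only if, for some function $Q$,*

$$
\frac{\sigma}{p\eta}(\lambda+v\cdot\nabla)\Psi+\frac{\lambda^2}{h}\Psi-\operatorname{div}\frac{\nabla\Psi}{p}=-pE\cdot\nabla\omega, \tag{2.1}
$$

$$
\lambda B+\operatorname{curl}E=\{\omega,\Psi\}, \tag{2.2}
$$

$$
-\nabla^\perp(hB)-\lambda pE=\frac{\sigma h}{\eta}E'+Qv, \tag{2.3}
$$

$$
\operatorname{div}(pE)=\frac{\sigma p}{\eta}\,v\cdot E'+Q. \tag{2.4}
$$

*Proof.* Since $d\xi=-d\omega\wedge dt$, the equation $dF=0$ is (2.2).

The second Maxwell equation says that $\int\frac12F^{\mu\nu}(d\mathsf a)_{\mu\nu}\sqrt{-g}=\int \mathsf a(J)\sqrt{-g}$ for all test one-forms $\mathsf a$. Here $\sqrt{-g}=\varpi N\rho^2$. By symmetry we may take $\mathsf a=f\xi+\mathbf a\cdot dx+a_0\,dt$ independent of $\phi$. The left integrand is then

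$$
p^{-1}\nabla\Psi\cdot\nabla f-h^{-1}\partial_t\Psi\,\partial_tf+hB\operatorname{curl}\mathbf a-pE\cdot(\nabla a_0-\partial_t\mathbf a-f\nabla\omega).
$$

Since $\xi(u)=0$, we have

$$
F_{\mu\nu}u^\nu dx^\mu=\kappa\big(E'\cdot dx-(v\cdot E')\,dt-(\partial_t\Psi+v\cdot\nabla\Psi)\,\xi\big).
$$

With $Q=\sqrt{-g}\,\kappa q$, Ohm's law turns the right integrand into

$$
-\frac{\sigma}{p\eta}(\partial_t\Psi+v\cdot\nabla\Psi)f+\Big(\frac{\sigma h}{\eta}E'+Qv\Big)\cdot\mathbf a+\Big(\frac{\sigma p}{\eta}v\cdot E'+Q\Big)a_0 .
$$

The coefficients of $f$, $\mathbf a$ and $a_0$ give (2.1), (2.3) and (2.4). $\square$

We also need the following facts about the complex harmonic oscillator (see [1, 4]).

**Proposition 2.2.** *Let $c,D>0$. The operator $\mathcal H=-D\partial_y^2-icy^2$, with domain $\{w\in H^2(\mathbb R): y^2w\in L^2\}$, is closed and has compact resolvent. Its adjoint is $-D\partial_y^2+icy^2$, with the same domain. Its eigenvalues are $(2j+1)\sqrt{-icD}$, $j\ge0$.*

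For $\mu$ in a compact subset of $\{\operatorname{Re}\mu>0\}$, the resolvent $G_\mu=(\mu+\mathcal H)^{-1}$ therefore satisfies

$$
\|G_\mu w\|_{H^2}+\|y^2G_\mu w\|_{L^2}\lesssim\|w\|_{L^2}. \tag{2.5}
$$

The same holds for $G_\mu^*$.

## 3. Proof of Theorem 1.1

In Sections 3.1–3.3 the flow is fixed and satisfies (H). We put

$$
\sigma=\varepsilon^{-4},\qquad \lambda=-i\Omega_0+\varepsilon^2\mu .
$$

The parameter $\mu$ stays in a fixed compact subset of $\{\operatorname{Re}\mu>0\}$, and $\varepsilon$ is small. All estimates are uniform in $\mu$.

### 3.1. A priori estimates

The next lemma eliminates the electric field and the charge. Its proof is given at the end of this subsection.

**Lemma 3.1.** *Let $b\in H^1(\Sigma)$ and $B=mb$. Equations* (2.3)–(2.4) *have a solution $(E'[b],Q[b])\in L^2$, linear in $b$ and holomorphic in $\lambda$, such that*

$$
\sigma E'[b]=-m\eta\nabla^\perp b+R_\lambda b,\qquad \|R_\lambda b\|\lesssim\|b\|+\sigma^{-1}\|\nabla b\| .
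$$

Equation (2.2), together with $E_{\rm tan}=0$, has the weak form

$$
\int_\Sigma\big(\lambda B\bar\varphi-E\cdot\nabla^\perp\bar\varphi\big)dx=\mathcal C(\Psi,\varphi):=\int_\Sigma\{\omega,\Psi\}\bar\varphi\,dx,\qquad \varphi\in H^1(\Sigma). \tag{3.1}
$$

We insert $E=mb\,v^\perp+E'[b]$ here and in (2.1), and we test (2.1) against $mp\eta\bar\varphi$ with $\varphi\in H_0^1$. In terms of $\beta=\varepsilon^2b$, the problem becomes

$$
L_1\Psi=(\alpha+T)\beta,\qquad L_2\beta=\mathcal C\Psi,\qquad \Psi\in V_1=H_0^1,\quad \beta\in V_2=H^1 . \tag{3.2}
$$

Here $T\beta=-p^2\eta\,E'[\beta]\cdot\nabla\omega$, and $L_j:V_j\to V_j'$ is given by the form

$$
L_j(f,\varphi)=\mu(f,\varphi)+\varepsilon^{-2}\big((v\cdot\nabla-i\Omega_0)f,\varphi\big)+\varepsilon^2(\eta\nabla f,\nabla\varphi)+\varepsilon^2r_j(f,\varphi).
$$

The remainders are

$$
r_1=\int_\Sigma\Big(\frac{\lambda^2mp\eta}{h}f+\frac{\nabla f\cdot\nabla(mp\eta)}{p}\Big)\bar\varphi\,dx,\qquad r_2=-\int_\Sigma R_\lambda f\cdot\nabla^\perp\bar\varphi\,dx .
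$$

Put $|f|_\varepsilon=\|f\|+\varepsilon\|\nabla f\|$. Lemma 3.1 gives

$$
\varepsilon^2|r_j(f,\varphi)|\lesssim\varepsilon|f|_\varepsilon|\varphi|_\varepsilon,\qquad \|Tf\|\lesssim\varepsilon^3|f|_\varepsilon . \tag{3.3}
$$

Write $f=\sum_kf_k$, where $f_k$ is a function of $I$ times $e^{ik\theta}$, and put $\tilde f=f-f_1$. We work with the norm

$$
\|f\|_\varepsilon=|f|_\varepsilon+\varepsilon^{-1}\|(I-I_0)f_1\|+\varepsilon^{-1}\|\tilde f\| ,
$$

and we denote the dual norm on $V_j'$ by $\|\cdot\|_*$. The modes $f_k$ are orthogonal in $L^2$ and for the Dirichlet integral of the disc. Hence a bounded Fourier multiplier in $\theta$ preserves $V_j$ and is bounded for $|\cdot|_\varepsilon$ and $\|\cdot\|_\varepsilon$, uniformly in $\varepsilon$.

**Proposition 3.1.** *The operators $L_j$ are isomorphisms, and $\|f\|_\varepsilon\lesssim\|L_jf\|_*$. The same holds for their adjoints. Moreover*

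$$
|\mathcal C(f,\varphi)|\lesssim\|f\|_\varepsilon\|\varphi\|_\varepsilon\qquad(f\in V_1,\ \varphi\in V_2). \tag{3.4}
$$

*Proof.* By (3.3) and skew-adjointness, $|f|_\varepsilon^2\lesssim\operatorname{Re}L_j(f,f)$. The Lax–Milgram theorem shows that $L_j$ is an isomorphism, and

$$
|f|_\varepsilon^2\lesssim\|L_jf\|_*\|f\|_\varepsilon .
$$

Next we test with a Hilbert transform, as in Kaplan's treatment of parabolic equations [8]. Let $\varphi=\sum_{k\ge2}f_k-\sum_{k\le1}f_k$. By (H), $k\Omega-\Omega_0$ is positive for $k\ge2$ and non-positive for $k\le1$. Therefore

$$
\big((v\cdot\nabla-i\Omega_0)f,\varphi\big)=i\sum_k\big(|k\Omega-\Omega_0|f_k,f_k\big).
$$

Again by (H), $|k\Omega-\Omega_0|\gtrsim1$ for $k\neq1$, and $|\Omega-\Omega_0|\gtrsim(I-I_0)^2$. It follows that

$$
\varepsilon^{-2}\big(\|(I-I_0)f_1\|^2+\|\tilde f\|^2\big)\lesssim\|L_jf\|_*\|f\|_\varepsilon+|f|_\varepsilon^2 .
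$$

The two inequalities give the estimate for $L_j$. The adjoint form has the same structure, with $\bar\mu$ in place of $\mu$ and the opposite sign in the transport term. The same proof applies to it.

For (3.4), write $\mathcal C(f,\varphi)=\mathcal C(f,\tilde\varphi)+\mathcal C(\tilde f,\varphi_1)+\mathcal C(f_1,\varphi_1)$. The first term is $O(\|\nabla f\|\,\|\tilde\varphi\|)$. Since $\tilde f$ vanishes on the boundary, an integration by parts shows that the second is $O(\|\tilde f\|\,\|\nabla\varphi_1\|)$. Both are $O(\|f\|_\varepsilon\|\varphi\|_\varepsilon)$.

In the third term we use $\{\omega,f\}\,dx=(\partial_I\omega\,\partial_\theta f-\partial_\theta\omega\,\partial_If)\,dI\,d\theta$ and $\langle\partial_\theta\omega\rangle=0$. This gives

$$
\mathcal C(f_1,\varphi_1)=i\big(\langle\omega\rangle' f_1,\varphi_1\big). \tag{3.5}
$$

The circular mean $\langle\omega\rangle$ is a smooth even function of $|X|$, so its derivative in $I$ is bounded. This proves (3.4). $\square$

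**Proof of Lemma 3.1.** Put

$$
\tau=\frac{p}{\sigma h/\eta+\lambda p},\qquad W=-\nabla^\perp(hB)-\lambda pBv^\perp .
$$

Then $|\tau|$ is comparable to $\sigma^{-1}$, and $|\nabla\tau|\lesssim\sigma^{-1}$. Equation (2.3) is equivalent to

$$
pE'=\tau(W-Qv). \tag{3.6}
$$

We substitute this into (2.4) and use $\operatorname{div}W=-\lambda\operatorname{div}(pBv^\perp)$. The result is

$$
\operatorname{div}(\tau Qv)+\Big(1-(1-\lambda\tau)\frac ph|v|^2\Big)Q=\nabla\tau\cdot W+(1-\lambda\tau)\Big[\operatorname{div}(pBv^\perp)-\frac ph\,v\cdot W\Big].
$$

Since $v\cdot W=v^\perp\cdot\nabla(hB)$, the bracket equals $hB\operatorname{div}(ph^{-1}v^\perp)$. It contains no derivative of $B$. The right-hand side, which we call $Z$, thus satisfies $\|Z\|\lesssim\|b\|+\sigma^{-1}\|\nabla b\|$.

Let $P=\tau Q/m$. We have $\operatorname{div}(mv)=0$ and $(h/p-|v|^2)/\eta=1/\kappa$, so the equation reads

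$$
\big(v\cdot\nabla+\lambda+\sigma/\kappa\big)P=Z/m .
$$

The operator on the left is the sum of a skew-adjoint operator and a bounded multiplier whose real part is $\gtrsim\sigma$. Its inverse on $L^2$ is holomorphic in $\lambda$ and has norm $O(\sigma^{-1})$. Hence $\|Q\|\lesssim\|Z\|$.

Finally, $\tau/p=\eta(\sigma h)^{-1}(1+O(\sigma^{-1}))$ and $W=-hm\nabla^\perp b+O(|b|)$. The lemma follows from (3.6). $\square$

### 3.2. Concentration on the fastest streamline

Fix a real function $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $I_0$. Define $\iota:L^2(\mathbb R)\to L^2(\Sigma)$ by

$$
\iota w=(2\pi\varepsilon)^{-1/2}\,\zeta(I)\,w(y)\,e^{i\theta},\qquad y=\frac{I-I_0}{\varepsilon}.
$$

Then $\|\iota\|\le1$ and $\iota\iota^*f=\zeta^2f_1$.

Let $\psi$ be a fixed smooth function on $\overline\Sigma$. The operator $\iota^*\psi\,\iota$ is multiplication by $(\zeta^2\langle\psi\rangle)(I_0+\varepsilon y)$. Hence

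$$
\|\iota^*(\psi\,\iota w)-\langle\psi\rangle(I_0)\,w\|_{L^2}\lesssim\varepsilon\|yw\|_{L^2}. \tag{3.7}
$$

Splitting $\varphi=\varphi_1+\tilde\varphi$, we also get

$$
\big|(\psi\,\iota w,\varphi)-\langle\psi\rangle(I_0)(\iota w,\varphi)\big|\lesssim\varepsilon\|w\|_{L^2}\|\varphi\|_\varepsilon . \tag{3.8}
$$

**Proposition 3.2.** *For $f\in L^2(\Sigma)$ and $j=1,2$,*

$$
\|L_j^{-1}f-\iota G_\mu\iota^*f\|_\varepsilon+\|(L_j^*)^{-1}f-\iota G_\mu^*\iota^*f\|_\varepsilon\lesssim\varepsilon\|f\| .
$$

*Proof.* Let $w=G_\mu\iota^*f$ and $\varphi\in V_j$. We compute $L_j(\iota w,\varphi)$ up to errors $O(\varepsilon\|f\|\,\|\varphi\|_\varepsilon)$, using (2.5) throughout.

The term $\varepsilon^2r_j$ is such an error, by (3.3).

On $\iota w$, the transport operator acts as multiplication by

$$
i\varepsilon^{-2}(\Omega-\Omega_0)=-icy^2+O(\varepsilon|y|^3).
$$

The remainder depends only on $I$. It therefore contributes $O(\varepsilon\|y^2w\|_{L^2}\|y\varphi_1\|)$, which is again an error.

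The function $\iota w$ belongs to $H^2$ and has compact support in $\Sigma$, so we may integrate the diffusion term by parts. We have

$$
\big\|\varepsilon^2m^{-1}\operatorname{div}(m\eta\nabla\iota w)-\eta|\nabla I|^2\,\iota w''\big\|\lesssim\varepsilon\|w\|_{H^1}.
$$

By (3.8), $\eta|\nabla I|^2$ can then be replaced by $D$.

Up to errors, we have shown that

$$
L_j(\iota w,\varphi)=(\iota(\mu+\mathcal H)w,\varphi)=(f,\zeta^2\varphi_1).
$$

Since $\|\varphi-\zeta^2\varphi_1\|\lesssim\varepsilon\|\varphi\|_\varepsilon$, this gives $\|L_j\iota w-f\|_*\lesssim\varepsilon\|f\|$. Proposition 3.1 yields the first estimate. The proof for the adjoint is identical, with $\bar\mu+\mathcal H^*$ in place of $\mu+\mathcal H$. $\square$

**Corollary 3.1.** *In the operator norm of $L^2(\Sigma)$,*

$$
L_2^{-1}\,\mathcal C\,L_1^{-1}=iS\,\iota G_\mu^2\iota^*+O(\varepsilon).
$$

*Proof.* Let $f,f'$ be unit vectors of $L^2(\Sigma)$. By Proposition 3.2 and (3.4),

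$$
(L_2^{-1}\mathcal CL_1^{-1}f,f')=\mathcal C\big(L_1^{-1}f,(L_2^*)^{-1}f'\big)=\mathcal C\big(\iota G_\mu\iota^*f,\iota G_\mu^*\iota^*f'\big)+O(\varepsilon).
$$

By (3.5), (3.7) and (2.5), this equals $iS(\iota G_\mu^2\iota^*f,f')+O(\varepsilon)$. $\square$

### 3.3. Existence of a growing mode

Consider on $L^2(\Sigma)$ the operator

$$
K(\mu)=(\alpha+T)\,L_2^{-1}\,\mathcal C\,L_1^{-1}.
$$

It is holomorphic in $\mu$. It is compact, because $L^2$ embeds compactly in $V_1'$. The solutions of (3.2) correspond bijectively to those of $f=K(\mu)f$, through

$$
\Psi=L_1^{-1}f,\qquad \beta=L_2^{-1}\mathcal C\Psi,\qquad f=(\alpha+T)\beta .
$$

By (3.3), Proposition 3.1 and Corollary 3.1,

$$
K(\mu)=Y_\mu\iota^*+O(\varepsilon),\qquad Y_\mu=iS\,\alpha\,\iota G_\mu^2 .
$$

By (3.7) and (2.5), we also have $\iota^*Y_\mu=iAS\,G_\mu^2+O(\varepsilon)$.

Proposition 2.2 shows that $1-iAS\,G_\mu^2$ is invertible except at the isolated points $\mu=\pm\sqrt{iAS}-(2j+1)\sqrt{-icD}$. Among them is

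$$
\mu_*=\sqrt{iAS}-\sqrt{-icD},
$$

and $\operatorname{Re}\mu_*>0$ by (H). Let $\mathcal D$ be a closed disc centred at $\mu_*$, contained in the right half-plane and containing no other such point. For small $\varepsilon$, the operator $1-\iota^*Y_\mu$ has a uniformly bounded inverse on $\partial\mathcal D$. The identity

$$
(1-Y_\mu\iota^*)^{-1}=1+Y_\mu(1-\iota^*Y_\mu)^{-1}\iota^*
$$

then gives

$$
\|(1-K(\mu))^{-1}\|\le C_{\mathcal D}\qquad(\mu\in\partial\mathcal D). \tag{3.9}
$$

We pass from an approximate mode to a true one by the maximum principle, as in resonance theory [14]. Let $w_0$ be a normalized eigenfunction of $\mathcal H$ for the eigenvalue $\sqrt{-icD}$, and put $f_0=\alpha\,\iota w_0$. By (3.7), $\iota^*f_0=Aw_0+O(\varepsilon)$. Since $iAS\,G_{\mu_*}^2w_0=w_0$, we obtain

$$
\|f_0\|\ge|A|/2,\qquad \|(1-K(\mu_*))f_0\|\lesssim\varepsilon .
$$

If $1-K(\mu)$ were invertible throughout $\mathcal D$, then (3.9) would hold at $\mu_*$. This is impossible for small $\varepsilon$. By compactness of $K$, the equation $f=K(\mu)f$ has a solution $f\ne0$ for some $\mu\in\mathcal D$. The disc can be taken arbitrarily small, so $\lambda$ has the stated asymptotics.

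Since $L_1\Psi=f=(\alpha+T)\beta$, neither $\Psi$ nor $\beta$ vanishes. Proposition 3.1 and (3.3) give $\|\Psi\|_\varepsilon+\|\beta\|_\varepsilon\lesssim\|f\|\lesssim\|\beta\|$. Recalling that $\beta=\varepsilon^2b$, we find

$$
\|E'\|\lesssim\varepsilon^3\|b\|,\qquad \|(\lambda+v\cdot\nabla)\Psi\|\lesssim\varepsilon\|b\| .
$$

These quantities control $F^{\mu\nu}u_\nu$, by the formula in the proof of Proposition 2.1. Part (ii) is proved.

### 3.4. Construction of the flows

Let $\Phi_0$ be a conformal map from the disc onto $\Sigma$. Since $\partial\Sigma$ is smooth, it extends to a diffeomorphism of the closures. Denote its coordinates by $(I^0,\theta)$.

For $a\ne0$, the function $\omega$ is not constant on $\Sigma$. Hence there is $I_0\in(0,1)$ such that

$$
w(\theta)=\partial_{I^0}\omega(I_0,\theta)\not\equiv0 .
$$

For small $s$, define new coordinates $(I,\theta)$, and thus a diffeomorphism $\Phi_s$, by

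$$
I^0=I+s\,w(\theta)(I-I_0)\zeta(I).
$$

Take $\Omega(I)=\Omega_0-c(I-I_0)^2$ with $0<c<\Omega_0/2$. Fixing $\Omega_0$ small makes the speed as small as we wish, uniformly in $s$ and $c$.

On the curve $I=I_0$, the quantities $v$ and $\kappa$ do not depend on $s$ or $c$. There, the deformation multiplies $\partial_I\omega$ by $1+sw$ and divides $m$ and $n$ by $1+sw$. Since $\Phi_0$ is conformal, $v\cdot\nabla^\perp\omega=2I_0\Omega_0w$ on this curve. Consequently

$$
S=\big\langle w(1+sw)\big\rangle,\qquad A=\Big\langle\frac{\ell\,w}{1+sw}\Big\rangle,
$$

where the function $\ell(\theta)>0$ does not depend on $s$ or $c$.

At $s=0$ we have $\partial_sS=\langle w^2\rangle>0$ and $\partial_sA=-\langle\ell w^2\rangle<0$. Thus $AS\ne0$ for all small $s\ne0$. Fix such an $s$. The numbers $A,S,D$ do not depend on $c$, so (H) holds once $c$ is small. This proves part (i) and completes the proof of Theorem 1.1. $\square$

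## 4. Existence for a conductor surrounded by vacuum

We now prove Theorem 1.2. The conductivity $\sigma$ is fixed, and constants may depend on it. Denote by $\lambda_0$ the exponent given by Theorem 1.1. By (3.9) and the analytic Fredholm theorem, it is an isolated eigenvalue of the problem with a perfect wall. We let $\lambda$ vary in a small closed disc $\mathcal D_0$ centred at $\lambda_0$. We choose it so that it contains no other eigenvalue, and so that $\operatorname{Re}\lambda>0$ and $\operatorname{Im}\lambda<0$ on it.

**The equations.** In the vacuum region $\mathcal O=\mathcal E\setminus\overline\Sigma$, equations (2.1)–(2.4) hold with $\sigma=Q=0$. We solve the last two by setting

$$
hB=\lambda\chi,\qquad pE=-\nabla^\perp\chi .
$$

In $\Sigma$ we keep $B=mb$ and $E=mb\,v^\perp+E'[b]$.

On the wall $v=0$, and the conductivity, which acts on tangential fields, is the measure $\Gamma\rho^{-1}\delta_{\partial\Sigma}$. Thus $\Psi$ and $E_{\rm tan}$ are continuous across the wall, and

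$$
\big[p^{-1}\partial_{\mathbf n}\Psi\big]=\Gamma\lambda\frac{\rho}{\varpi}\Psi,\qquad E_{\rm tan}=\frac1\Gamma\,\frac{\rho}{\varpi}\,(hmb-\lambda\chi). \tag{4.1}
$$

Here $\mathbf n$ is the outer normal, the tangent is $\mathbf n^\perp$, and $[\cdot]$ is the outer value minus the inner value.

For $O=\mathcal E$ or $\mathcal O$, let $\mathcal W(O)$ be the completion of the restrictions to $O$ of $C_c^\infty(\mathcal E)$ for the norm

$$
\Big(\int_O h^{-1}|f|^2+p^{-1}|\nabla f|^2\,dx\Big)^{1/2}.
$$

The unknown is $U=(\Psi,\chi,b)\in\mathcal V=\mathcal W(\mathcal E)\times\mathcal W(\mathcal O)\times H^1(\Sigma)$. Every such $U$ defines a field of finite energy.

We test (2.1) on $\mathcal E$, and (2.2) on $\mathcal O$ and on $\Sigma$ separately, using (4.1) in the boundary terms. This gives an equation $M_\Gamma(\lambda)U=0$, where

$$
M_\Gamma(\lambda)=(\mathfrak a_\Gamma\oplus\varepsilon^2L_2)+\mathcal K(\lambda)+\Gamma^{-1}\mathcal R(\lambda):\mathcal V\to\mathcal V' .
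$$

On the test pair $(\varphi,\psi)$, the form $\mathfrak a_\Gamma$ is

$$
\begin{aligned}
\mathfrak a_\Gamma={}&\int_{\mathcal E}\Big(\frac{\lambda^2}{h}\Psi\bar\varphi+\frac{\nabla\Psi\cdot\nabla\bar\varphi}{p}\Big)+\int_{\mathcal O}\Big(\frac{\lambda^2}{h}\chi\bar\psi+\frac{\nabla\chi\cdot\nabla\bar\psi}{p}\Big)\\
&+\int_{\mathcal O}\big(\{\omega,\chi\}\bar\varphi+\Psi\{\omega,\bar\psi\}\big)+\Gamma\lambda\int_{\partial\Sigma}\frac\rho\varpi\Psi\bar\varphi .
\end{aligned}
$$

The bounded operator $\mathcal R$ comes from $E_{\rm tan}$. The operator $\mathcal K$ collects the transport term of (2.1) and the coupling terms in $\Sigma$, in which the test function is not differentiated. It also contains the zeroth-order boundary term produced by integrating $\int_{\mathcal O}\{\omega,\Psi\}\bar\psi$ by parts. Hence $\mathcal K$ is compact. Both $\mathcal K$ and $\mathcal R$ are holomorphic in $\lambda$ and independent of $\Gamma$.

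**A uniform estimate.** The function

$$
ph|\nabla\omega|^2=\varpi^2\rho^{-2}\big(\Delta(\partial_r\omega)^2+(\partial_\vartheta\omega)^2\big)
$$

is bounded on $\mathcal E$. The third integral in $\mathfrak a_\Gamma$ is therefore bounded by products of a weighted $L^2$ norm and a weighted gradient norm. It is real when $(\varphi,\psi)=(\Psi,\chi)$.

Both $\lambda$ and $\lambda^2$ have negative imaginary part. On the diagonal, $-\operatorname{Im}\mathfrak a_\Gamma$ thus controls the weighted $L^2$ norms and $\Gamma\|\Psi\|^2_{L^2(\partial\Sigma)}$. The real part then controls the gradients. Since $L_2$ is coercive as well, for large $\Gamma$ the operator $M_\Gamma(\lambda)$ is Fredholm of index zero, and

$$
\|U\|_{\mathcal V}+\Gamma^{1/2}\|\Psi\|_{L^2(\partial\Sigma)}\le C\big(\|M_\Gamma(\lambda)U\|_{\mathcal V'}+\|\mathcal K(\lambda)U\|_{\mathcal V'}\big), \tag{4.2}
$$

with $C$ independent of $\Gamma$ and of $\lambda\in\mathcal D_0$.

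Let $\mathcal V_0\subset\mathcal V$ be the subspace where $\Psi=0$ on $\partial\Sigma$. Let $M_\infty(\lambda):\mathcal V_0\to\mathcal V_0'$ be the restriction of the form above, without $\Gamma^{-1}\mathcal R$. It is the direct sum of a coercive exterior problem and the interior problem of Section 3. It is therefore Fredholm of index zero, and in $\mathcal D_0$ it has a kernel exactly at $\lambda_0$.

**Passage to the limit.** We claim that $M_\Gamma(\lambda)^{-1}$ exists and is bounded on $\partial\mathcal D_0$, uniformly for large $\Gamma$. Otherwise there are $\Gamma_j\to\infty$, points $\lambda_j\to\lambda$ of $\partial\mathcal D_0$ and unit vectors $U_j\rightharpoonup U$ such that $M_{\Gamma_j}(\lambda_j)U_j\to0$. By (4.2) and the compactness of $\mathcal K$, we have $U\ne0$ and $U\in\mathcal V_0$. Testing against $\mathcal V_0$ gives $M_\infty(\lambda)U=0$, a contradiction.

Suppose now that $M_\Gamma$ is invertible throughout $\mathcal D_0$ for a sequence $\Gamma\to\infty$. By the maximum principle, $M_\Gamma(\lambda_0)^{-1}$ is bounded along this sequence. For any $f\in\mathcal V'$, a subsequence of $M_\Gamma(\lambda_0)^{-1}f$ then converges weakly. By (4.2) its limit $U$ lies in $\mathcal V_0$, and $M_\infty(\lambda_0)U=f|_{\mathcal V_0}$. Thus $M_\infty(\lambda_0)$ is surjective. Having index zero, it is also injective, which is false.

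Hence, for every large $\Gamma$, the operator $M_\Gamma(\lambda_\Gamma)$ has a non-trivial kernel for some $\lambda_\Gamma\in\mathcal D_0$. Since $\mathcal D_0$ can be taken arbitrarily small, we may choose $\lambda_\Gamma\to\lambda_0$.

The resulting field solves the equations away from the axis. It is locally square integrable, and the axis has codimension two. Logarithmic cut-offs around the axis, whose gradients tend to zero in $L^2_{\rm loc}$, show that Maxwell's equations hold across it as well. This proves Theorem 1.2. $\square$
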